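\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage{titlesec}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Qlbar}{\overline{\mathbf{Q}}_{\ell}}
\newcommand{\cc}{\underline{\Qlbar}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\spr}{\mathfrak{spr}}
\newcommand{\gspr}{\mathfrak{gspr}}
\newcommand{\FT}{\operatorname{FT}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\sgn}{\operatorname{sgn}}

\titleformat{\section}[runin]{\normalfont\bfseries}{\thesection}{1em}{}

\title{Spans of eigenlines and exterior powers\\ of a parabolic Springer sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

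\begin{document}
\maketitle

\begin{abstract}
Bezrukavnikov and Tolmachov showed that the exterior powers, under additive convolution on $\gl_n$, of the Springer sheaf of the permutation representation are the Springer sheaves of the exterior powers of that representation. We give a more elementary proof. By sorting tuples of eigenlines according to their span, we show that the Fourier transform of each exterior power is a direct summand of a parabolic Grothendieck-Springer sheaf.
\end{abstract}

\section{Basic notations.}
The ground field $\kk$ is algebraically closed, of any characteristic $p>0$, and sheaves have coefficients in $\Qlbar$, $\ell\neq p$. We write $D^b(X)$ for the constructible derived category of a quotient stack $X$, see \cite{BL}, \cite{LO}, and $\cc$ for the constant sheaf. Functors are derived, and Tate twists are ignored. The argument applies equally to $\mathbb{Q}$-sheaves in the analytic topology over $\mathbb{C}$, with the Fourier-Sato transform of conic complexes in Section~\ref{sec:fourier}.

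If $S_k$ acts on a complex, its \emph{sign part} is the direct summand cut out by the idempotent $\frac{1}{k!}\sum_w\sgn(w)w$. The $k$th exterior power of an object is the sign part of its $k$th tensor power.

For $n\geq1$, let $\M_n=\gl_n/\GL_n$ be the adjoint quotient stack. It classifies pairs $(E,x)$ of an $n$-dimensional vector space and an endomorphism. A complex on $\M_n$ is called perverse if its pullback to $\gl_n$ is perverse.

\section{Introduction.}
Addition of matrices $a:\gl_n\times\gl_n\to\gl_n$ defines the convolution
\[
  \F\star\G=a_!(\F\boxtimes\G)
\]
of equivariant complexes, which makes $D^b(\M_n)$ a symmetric monoidal category. We denote exterior powers for $\star$ by $\wedge^k_+$, and those for the ordinary tensor product by $\wedge^k$.

The Springer correspondence, recalled below, turns a representation $M$ of $S_n$ into a perverse sheaf $\spr(M)$ on $\M_n$. Let $V=\Qlbar^{\,n}$ be the permutation representation. This note contains a new proof of the following theorem.

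\begin{theorem}[{\cite[Theorem 1]{BT}}]\label{thm:conv}
For all $n\geq1$ and $k\geq0$ there is an isomorphism
\[
  \wedge^k_+\spr(V)\simeq\spr(\wedge^kV)
\]
in $D^b(\gl_n/\GL_n)$. In particular, the left-hand side vanishes when $k>n$.
\end{theorem}

The result originates in Tolmachov's thesis \cite{T1}, and its proof was simplified by Bezrukavnikov and Tolmachov \cite{BT}. After a Fourier transform, they argue by induction on $n$, using \'etale neighbourhoods supplied by Levi subalgebras. They then exclude the remaining perverse constituents by means of the classification of equivariant perverse sheaves on the nilpotent cone, a second Fourier transform and a rank estimate.

We take three things from \cite{BT}: the initial Fourier transform, the stalk computation that gives the vanishing for $k>n$, and the idea of splitting off the trivial summand of $V$. The \'etale neighbourhoods and the whole analysis of constituents are replaced by Lemma~\ref{lem:span}, which needs only the K\"unneth formula, base change and the exact sequence of an open subset. The point is that the vanishing in dimensions less than $k$ already forces linearly dependent $k$-tuples of eigenlines to contribute nothing, in every dimension. Hence the $k$th exterior power on $\gl_n$ is induced from the top exterior power on $\gl_k$.

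This induction formula can also be deduced from Theorem~\ref{thm:conv}. Its counterpart on the group $\GL_n$ is used in \cite{T2}, where a multiplicative version of the theorem is proved. Here we establish the formula directly and derive the theorem from it. Its stalk at $0$ is the classical identification, up to a shift, of $\wedge^k\operatorname{H}^\bullet(\mathbb{P}^{n-1})$ with the cohomology of a Grassmannian. Related results on the cohomology of individual Springer fibers are due to Henderson \cite{He} and Sommers \cite{So}; we do not use them.

\section{Springer theory.}\label{sec:springer}
Let $j:\M_n^{rss}\to\M_n$ be the open substack where $x$ has $n$ distinct eigenvalues. Orderings of the eigenlines form an $S_n$-torsor over it. This torsor defines a symmetric monoidal functor $M\mapsto\LL_M$ from representations of $S_n$ to local systems. Put
\[
  \IC(M)=j_{!*}(\LL_M[n^2])[-n^2].
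\]
Thus $\IC(M)[n^2]$, which is called $\gspr(M)$ in \cite{BT}, is the unique perverse extension of $\LL_M[n^2]$ with no nonzero subobject or quotient supported outside $\M_n^{rss}$.

For $0\leq k\leq n$, consider the stack classifying $(E,x)\in\M_n$ together with an $x$-stable flag
\[
  F_1\subset\dots\subset F_k\subset E,\qquad \dim F_i=i.
\]
Let $A_{k,n}\in D^b(\M_n)$ be the direct image of its constant sheaf. This is a parabolic Grothendieck-Springer sheaf, up to a shift. The map forgetting the flag is proper and small, with smooth source, so
\begin{equation}\label{eq:small}
  A_{k,n}\simeq\IC\bigl(\Qlbar[S_n/S_{n-k}]\bigr);
\end{equation}
see \cite{Lu}, \cite{BM}. We have $A_{0,n}=\cc$, and we abbreviate
\[
  K_n=A_{1,n}\simeq\IC(V).
\]

\section{Fourier-Deligne transform.}\label{sec:fourier}
Let $\LL_\psi$ be the pullback of a nontrivial Artin-Schreier sheaf under the trace pairing $\gl_n\times\gl_n\to\mathbb{A}^1$. We normalize the Fourier-Deligne transform without a shift:
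\[
  \FT(\F)=\operatorname{pr}_{2!}(\operatorname{pr}_1^*\F\otimes\LL_\psi).
\]
It is a symmetric monoidal equivalence from $(D^b(\M_n),\star)$ to $(D^b(\M_n),\otimes)$; see \cite{Br}, \cite[\S1.2]{La}. In the convention of \cite{Br} and \cite{BT}, where the trivial representation corresponds to the skyscraper sheaf at $0$, the Springer correspondence is characterized by
\[
  \FT(\spr(M))\simeq\IC(M).
\]
So Theorem~\ref{thm:conv} can be restated as follows.

\begin{theorem}\label{thm:tensor}
For all $n\geq1$ and $k\geq0$ we have $\wedge^kK_n\simeq\IC(\wedge^kV)$ in $D^b(\M_n)$.
\end{theorem}

The stalk of $K_n$ at $(E,x)$ is the cohomology of the variety of eigenlines of $x$:
\begin{equation}\label{eq:stalk}
  \operatorname{H}^\bullet(K_{n,x})=\bigoplus_{\lambda\in\kk}\operatorname{H}^\bullet\bigl(\mathbb{P}(\ker(x-\lambda))\bigr).
\end{equation}
It lies in even degrees, so its exterior powers as a complex are its usual exterior powers as a vector space. Its dimension is $\sum_\lambda\dim\ker(x-\lambda)\leq n$. Exterior powers commute with taking stalks, and therefore
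\begin{equation}\label{eq:vanish}
  \wedge^kK_n=0\qquad\text{for }k>n.
\end{equation}

For the other values of $k$ we will show that
\begin{equation}\label{eq:summand}
  \wedge^kK_n\text{ is a direct summand of }A_{k,n},\qquad 0\leq k\leq n.
\end{equation}
This implies Theorem~\ref{thm:tensor}. Indeed, by \eqref{eq:small}, any direct summand of $A_{k,n}[n^2]$ is perverse and has no nonzero subobject or quotient supported outside $\M_n^{rss}$, while $j^*\wedge^kK_n\simeq\wedge^k\LL_V\simeq\LL_{\wedge^kV}$.

\section{Spans of eigenlines.}\label{sec:span}
For $1\leq d\leq n$, let $\M_{d,n}$ classify triples $(E,x,F)$, where $(E,x)\in\M_n$ and $F\subset E$ is an $x$-stable subspace of dimension $d$. There are maps
\[
  \M_d\xleftarrow{\ r\ }\M_{d,n}\xrightarrow{\ \pi\ }\M_n,\qquad r(E,x,F)=(F,x|_F),\quad\pi(E,x,F)=(E,x),
\]
with $r$ smooth and $\pi$ projective. Define the induction functor
\[
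  I_d^n=\pi_!r^*:D^b(\M_d)\to D^b(\M_n).
\]

\begin{lemma}\label{lem:span}
For $1\leq k\leq n$ we have $\wedge^kK_n\simeq I_k^n(\wedge^kK_k)$.
\end{lemma}

\begin{proof}
Fix $k$, and let $n$ range over all positive integers. Let $Y_n$ classify $(E,x)\in\M_n$ together with an ordered $k$-tuple of $x$-stable lines $L_1,\dots,L_k\subset E$, repetitions allowed. The group $S_k$ acts on $Y_n$ over $\M_n$ by permuting the lines. Since $Y_n$ is the $k$th fiber power of $\M_{1,n}$ over $\M_n$, the K\"unneth formula identifies $\wedge^kK_n$ with the sign part of $(Y_n\to\M_n)_!\cc$.

Stratify $Y_n$ by the $S_k$-stable locally closed substacks $Y_n^d$, $1\leq d\leq\min(k,n)$, on which $\bigoplus_iL_i\to E$ has rank $d$. Let $C_n^d$ be the sign part of $(Y_n^d\to\M_n)_!\cc$. We make two observations.

First, to give a point of $Y_n^d$ over $(E,x)$ is to give a $d$-dimensional stable subspace $F=\sum_iL_i$ and a $k$-tuple of stable lines spanning $F$. In other words, there is an $S_k$-equivariant Cartesian square
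\[
\begin{tikzcd}
  Y_n^d\arrow[r]\arrow[d] & Y_d^d\arrow[d]\\
  \M_{d,n}\arrow[r,"r"] & \M_d.
\end{tikzcd}
\]
Base change gives
\begin{equation}\label{eq:strata}
  C_n^d\simeq I_d^n(C_d^d).
\end{equation}

Second, $Y_n^d$ is open in the closed substack $\bigcup_{e\leq d}Y_n^e$. The associated long exact sequences of direct images with compact support are $S_k$-equivariant, so they stay exact on sign parts. Hence, for $m=\min(k,n)$,
\begin{equation}\label{eq:open}
  \text{if }C_n^d=0\text{ for all }d<m,\text{ then }C_n^m\xrightarrow{\ \sim\ }\wedge^kK_n,
\end{equation}
where the arrow comes from the open embedding $Y_n^m\subset Y_n$.

We now show by induction on $d$ that $C_d^d=0$ for $d<k$. Suppose that $C_e^e=0$ for $1\leq e<d$. Then $C_d^e=0$ for these $e$ by \eqref{eq:strata}, so $C_d^d\simeq\wedge^kK_d$ by \eqref{eq:open}, and this is zero by \eqref{eq:vanish}.

Finally, let $n\geq k$. By \eqref{eq:strata} we have $C_n^d=0$ for all $d<k$, so
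\[
  \wedge^kK_n\simeq C_n^k\simeq I_k^n(C_k^k).
\]
The first of these isomorphisms, taken for $n=k$, identifies $C_k^k$ with $\wedge^kK_k$.
\end{proof}

\section{Top exterior power.}\label{sec:top}
We prove \eqref{eq:summand} by induction on $k$, for all $n$ at once. For $k=0$ both complexes are $\cc$. Let $1\leq k\leq n$.

The permutation representation of $S_k$ has a trivial direct summand, so $K_k\simeq\cc\oplus R$ for some complex $R$. By \eqref{eq:stalk}, the stalks of $R$ lie in even degrees and have dimension at most $k-1$. Hence $\wedge^kR=0$, and
\[
  \wedge^kK_k\simeq\wedge^kR\oplus\wedge^{k-1}R=\wedge^{k-1}R.
\]
This is a direct summand of $\wedge^{k-1}K_k$, and therefore of $A_{k-1,k}$ by the inductive hypothesis. By Lemma~\ref{lem:span}, it follows that $\wedge^kK_n$ is a direct summand of $I_k^n(A_{k-1,k})$.

A stable flag $F_1\subset\dots\subset F_k$ in $E$ consists of a stable subspace $F_k$ and a stable flag $F_1\subset\dots\subset F_{k-1}$ in it. So $I_k^n(A_{k-1,k})\simeq A_{k,n}$ by base change. This proves \eqref{eq:summand}, and with it Theorems~\ref{thm:tensor} and~\ref{thm:conv}.\qed

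\begin{thebibliography}{BM}

\bibitem[BL]{BL} J.~Bernstein and V.~Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. 1578, Springer, 1994.

\bibitem[BT]{BT} R.~Bezrukavnikov and K.~Tolmachov, \emph{Exterior powers of a parabolic Springer sheaf on a Lie algebra}, arXiv:2209.01603.

\bibitem[BM]{BM} W.~Borho and R.~MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque 101--102 (1983), 23--74.

\bibitem[Br]{Br} J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986), 3--134.

\bibitem[He]{He} A.~Henderson, \emph{Exterior powers of the reflection representation in the cohomology of Springer fibres}, arXiv:1001.3164.

\bibitem[LO]{LO} Y.~Laszlo and M.~Olsson, \emph{The six operations for sheaves on Artin stacks II: adic coefficients}, Publ. Math. IH\'ES 107 (2008), 169--210.

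\bibitem[La]{La} G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987), 131--210.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Green polynomials and singularities of unipotent classes}, Adv. Math. 42 (1981), 169--178.

\bibitem[So]{So} E.~Sommers, \emph{Exterior powers of the reflection representation in Springer theory}, arXiv:1008.1180.

\bibitem[T1]{T1} K.~Tolmachov, \emph{Towards a functor between affine and finite Hecke categories in type A}, Ph.D. thesis, Massachusetts Institute of Technology, 2018.

\bibitem[T2]{T2} K.~Tolmachov, \emph{Linear structure on a finite Hecke category in type A}, arXiv:2403.19734.

\end{thebibliography}

\end{document}
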